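\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\mf}{\mathfrak}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mydef}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{eg}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

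\title[Schreiber's theorem in Lie groups]{Schreiber's theorem for coarse approximate subgroups of Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
By a theorem of Schreiber, an approximate subgroup of $\bR^d$ lies at finite Hausdorff distance from a linear subspace. Fish extended this to the Heisenberg group, and Machado to solvable linear groups. We drop solvability, and we allow a compact error set in place of a finite one. Every such subset of $\GL_n(\bR)$ is shown to be, up to bounded distance, an extension of a discrete approximate subgroup of a semisimple group by a connected group. We also determine all connected Lie groups in which every approximate subgroup lies at finite distance from a subgroup, or from a connected subgroup.
\end{abstract}

\maketitle

\section{\textbf{Introduction}}

Let $\Lambda$ be a subset of a Lie group $G$ with $e\in\Lambda=\Lambda^{-1}$. It is an \textit{approximate subgroup} if $\Lambda^2\subset\Lambda F$ for a finite set $F$. We call it a \textit{coarse approximate subgroup} if this holds for a compact set $F$. In other words, every product of two points of $\Lambda$ has to lie within a fixed distance of $\Lambda$.

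Finite approximate subgroups are understood through the work of Hrushovski \cite{Hr} and of Breuillard, Green and Tao \cite{BGT}; a metric variant is studied in \cite{HR}. The theory of infinite ones goes back to Meyer \cite{Me}, and Bj\"orklund and Hartnick \cite{BH} carried it over to non-abelian groups. The basic result on their large scale shape is due to Schreiber \cite{S}: an approximate subgroup of $\bR^d$ is at finite Hausdorff distance from a subspace. Fish \cite{Fi} found a geometric proof, and obtained the analogue for discrete approximate subgroups of the Heisenberg group. Machado then treated nilpotent Lie groups \cite{M1}, all approximate subgroups of $\GL_n(\bR)$ that generate a solvable group \cite{M2}, approximate subgroups lying near a normal vector group \cite{M4}, and unipotent $S$-adic groups \cite{M5}. For genuine subgroups these are statements about syndetic hulls, see \cite{FG,Wi}.

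We answer three questions left open by these results. What replaces Schreiber's theorem in $\GL_n(\bR)$ when solvability is not assumed? Does the finiteness of $F$ matter? In which connected Lie groups does the theorem hold as it stands?

The difficulty with a compact $F$ is that the hypothesis says nothing on small scales. For finite $F$, Machado's closed approximate subgroup theorem \cite{M3} gives $\overline\Lambda$ a local Lie structure, and leads in \cite{M3} to structure theorems for amenable approximate subgroups and to a theorem of Auslander type. It does not apply for compact $F$. We replace it by a sum-product argument, carried out in a group of rescaled limits of small elements.

\section{\textbf{Main Results}}

Lie groups are second countable, and \textit{bounded} means relatively compact. Lie algebras are denoted by the corresponding German letters. We write $\Gamma$ for the group generated by $\Lambda$.

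\begin{mydef}
For $X,Y\subset G$ we write $X\preceq Y$ if $X\subset YC$ for a compact set $C$, and $X\sim Y$ if $X\preceq Y\preceq X$. Thus $X\sim Y$ means finite Hausdorff distance in a proper left-invariant metric. As in \cite{Fi}, we say that $\Lambda$ is \textit{relatively dense around} a subgroup $L$ if $\Lambda\sim L$.
\end{mydef}

\subsection{Coarse approximate subgroups in linear groups}

\begin{thm}\label{linear}
Let $G$ be the identity component of a real linear algebraic group, and let $\Lambda\subset G$ be a coarse approximate subgroup with $\Gamma$ Zariski dense. Then $G$ has closed normal subgroups $L\subset H$, with $L$ connected, such that:
\begin{itemize}
\item $G/H$ is a centre-free semisimple group without compact factors (possibly trivial), and the image of $\Lambda$ in it is a uniformly discrete approximate subgroup;
\item $\Lambda^2\cap H$ is relatively dense around $L$.
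\end{itemize}
\end{thm}

This covers every coarse approximate subgroup $\Lambda\subset\GL_n(\bR)$. Indeed, let $G$ be the identity component of the Zariski closure of $\Gamma$. For large $k$ the set $\Lambda^k\cap G$ generates the finite index subgroup $\Gamma\cap G$, and $\Lambda^k\cap G\sim\Lambda$ by Lemma \ref{fibre}. If $\Gamma$ is solvable then $H=G$, so $\Lambda\sim L$; for finite $F$ this case is Machado's theorem \cite{M2}. The discrete quotient cannot be avoided, since every Zariski dense discrete approximate subgroup of such a semisimple group occurs. We do not attempt to classify these.

\begin{corol}\label{simple}
Let $G$ be a connected centre-free simple Lie group. A coarse approximate subgroup of $G$ with $\Gamma$ Zariski dense is bounded, or relatively dense in $G$, or a uniformly discrete approximate subgroup.
\end{corol}

\begin{corol}\label{stable}
Every coarse approximate subgroup of $\GL_n(\bR)$ is at finite Hausdorff distance from an approximate subgroup.
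\end{corol}

The solvable part of the argument needs no algebraic structure. A Lie group $S$ is \textit{split solvable} if it is connected, simply connected and solvable, and $\ad X$ has only real eigenvalues for all $X\in\mf s$.

\begin{thm}\label{solv}
Let $S$ be a closed normal split solvable subgroup of a Lie group $G$, and let $\Lambda\subset G$ be a coarse approximate subgroup whose image in $G/S$ is bounded. Then $\Lambda$ is relatively dense around a unique closed connected subgroup $L\subset S$, and $\Lambda$ normalises $L$.
\end{thm}

\subsection{The groups in which Schreiber's theorem holds}
Let $G$ be a connected Lie group with radical $R$ and a maximal compact subgroup $K$. The elements $X\in\mf r$ for which $\ad X$ has only real eigenvalues form an ideal $\mf s$ of $\mf g$. We put
\[
\delta(G)=\dim\mf g-\dim(\mf s+\mf k).
\]

\begin{thm}\label{class}
Let $G$ be a connected Lie group.
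\begin{itemize}
\item[(1)] Every approximate subgroup of $G$ is relatively dense around a closed connected subgroup if and only if $\delta(G)=0$.
\item[(2)] Every approximate subgroup of $G$ is relatively dense around a closed subgroup if and only if $\delta(G)\le1$.
\end{itemize}
Both equivalences also hold for coarse approximate subgroups.
\end{thm}

\begin{eg}
Nilpotent groups and the groups of Euclidean motions have $\delta=0$. The group $E=\bC\rtimes\bR$, where $t$ acts by $e^{2\pi it}$, has $\delta=1$, and $E\times E$ has $\delta=2$. The argument in the last paragraph of Section \ref{sec-class} shows that
\[
\Lambda=\{((a,m),(b,n))\mid a,b,m,n\in\bZ,\ |m+\sqrt2\,n|\le1\}
\]
is not relatively dense around any subgroup of $E\times E$. So the conclusion can fail for a discrete approximate subgroup of a solvable group of polynomial growth. In general, the counterexamples that we construct for Theorem \ref{class} need not be discrete.
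\end{eg}

\section{\textbf{Coarse approximate subgroups near a solvable normal subgroup}}

Let $\Lambda$ be a coarse approximate subgroup of a Lie group $G$. Then $\overline{\Lambda^k}\sim\Lambda$ for all $k\ge1$. The relation $\preceq$ is preserved by continuous homomorphisms, and for subsets of a closed subgroup it may be tested inside that subgroup. If $W\subset L$ are closed subgroups and $W$ is normal, then
\begin{equation}\label{lift}
W\preceq\Lambda\ \text{ and }\ \Lambda W/W\sim L/W\quad\Longrightarrow\quad\Lambda\sim\Lambda W\sim L .
\end{equation}

\begin{lemma}\label{fibre}
Let $M$ be a closed normal subgroup, $\pi\colon G\to G/M$ the projection, and $U$ a bounded symmetric neighbourhood of $e$ in $G/M$. If $X\preceq\Lambda$ and $\pi(X)$ is bounded, then $X\preceq\Lambda^2\cap\pi^{-1}(U)$.
\end{lemma}

\begin{proof}
If $X\subset\Lambda C$, we may replace $X$ by $\Lambda\cap XC^{-1}$, so assume $X\subset\Lambda$. There is a finite $F\subset X$ with $\pi(X)\subset U\pi(F)$. Then $X\subset(\Lambda^2\cap\pi^{-1}(U))F$.
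\end{proof}

We denote any of the sets $\Lambda^2\cap\pi^{-1}(U)$ by $\Lambda\wedge M$. By the lemma it is a coarse approximate subgroup, and its $\sim$-class is independent of $U$ and invariant under conjugation by $\Gamma$. We call $\Lambda$ \textit{proper modulo} $M$ if $\Lambda\wedge M$ is bounded. In that case every $X\preceq\Lambda$ with $\pi(X)$ bounded is bounded.

In a split solvable group the exponential map is a diffeomorphism. Connected Lie subgroups are closed, and both they and the quotients by connected normal subgroups are split solvable.

\begin{lemma}\label{unique}
If $L,L'$ are closed connected subgroups of a split solvable group $S$ and $L'\preceq L$, then $L'\subset L$.
\end{lemma}

\begin{proof}
Take a normal subgroup $A\cong\bR$. By induction on the dimension, $L'\subset AL$, and we may assume $A\cap L=\{e\}$. Then $L'$ acts on $AL/L\cong\bR$ by increasing affine maps. Since $L'\subset CL$ with $C$ compact, the orbit of the base point is bounded. A bounded orbit of a group of increasing affine maps is a point.
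\end{proof}

The next proof adapts Fish's method of asymptotic directions \cite{Fi}. For finite $F$ the statement is in \cite{M4}.

\begin{lemma}\label{vector}
Let $A\cong\bR^d$ be a closed normal subgroup of $G$. Then $\Lambda\wedge A\sim W$ for a $\Gamma$-invariant subspace $W\subset A$.
\end{lemma}

\begin{proof}
Fix a Euclidean norm on $A$. Given $0<\eps\le1/12$, let $B$ be a compact symmetric neighbourhood of $e$ whose elements act on $A$ by operators within $\eps$ of the identity. Put $Y=\Lambda^2\cap AB$ and $E=A\cap YB$. Then $0\in E\sim Y\sim\Lambda\wedge A$. Hence the set of limits of $a/|a|$, as $a\to\infty$ in $E$, does not depend on $\eps$, and its span $W$ is $\Gamma$-invariant.

Given $a,a'\in E$, choose $b,b'\in B$ with $ab,a'b'\in Y$. The elements
\[
(ab)(a'b')=(a+b\cdot a')\,bb',\qquad (ab)(a'b')^{-1}=(a-bb'^{-1}\cdot a')\,bb'^{-1}
\]
lie in $Y^2\preceq E$. So there is $D=D(\eps)>0$ with the following property.
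\begin{itemize}
\item[($*$)] For $a,a'\in E$ and either sign, $E$ has a point within $D$ of $a\pm Ta'$, for some operator $T$ induced by an element of $\Gamma$ with $\|T-1\|\le3\eps$.
\end{itemize}

Take $\eps=1/12$, and let a bar denote the image in $A/W$. Suppose that $a'\in E$ has $|\bar a'|\ge4D$. Starting from $0$ and applying ($*$) $n$ times, we get $a_n\in E$ with $|\bar a_n-n\bar a'|\le n|\bar a'|/2$ and $|a_n|=O(n)$. A limit point of $a_n/|a_n|$ then lies outside $W$, which is absurd. Thus $E\preceq W$.

For the converse we may assume $W\ne0$. Choose a basis $v_1,\dots,v_k$ of $W$ consisting of limit directions, and $0<\eta\le1/5$ with $\max_i|\langle x,v_i\rangle|\ge5\eta|x|$ on $W$. Take $\eps=\eta/3$, and then $e_i\in E$ with $|e_i|\ge D/\eta$ and $\bigl|e_i/|e_i|-v_i\bigr|\le\eta$. Let $z\in W$, $a\in E$ and $x=z-a$. The distance from $x$ to $W$ is uniformly bounded. So if $|x|$ is large, then $\pm\langle x,v_i\rangle\ge4\eta|x|$ for some $i$ and some sign. By ($*$) there is $a+h\in E$ with $\bigl|h\mp|e_i|v_i\bigr|\le3\eta|e_i|$. Therefore
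\[
|x-h|^2\le|x|^2-2\eta|x||e_i|+4|e_i|^2\le|x|^2-1
\]
once $|x|$ exceeds a constant independent of $z$ and $a$. Iterating, we find a point of $E$ within this constant of $z$.
\end{proof}

\subsection{\textbf{Proof of Theorem \ref{solv}}}
Uniqueness follows from Lemma \ref{unique}. So does the last assertion, because $\gamma\Lambda\gamma^{-1}\sim\Lambda$ for $\gamma\in\Gamma$. To prove existence, take a counterexample with $\dim S$ minimal. Replacing $\Lambda$ by $\Lambda\wedge S$ with $U$ small, we may assume that $G$ is connected. Call a subgroup \textit{admissible} if it is a non-trivial closed connected abelian subgroup of $S$ which is normal in $G$. The derived series of $S$ provides one.

\medskip
\noindent\textit{Step 1: if $A$ is admissible, then $\Lambda A/A\sim S/A$ and $\Lambda$ is proper modulo $A$.}
By minimality, $\Lambda A/A\sim S'/A$ for a connected $S'\subset S$ normalised by $\Gamma$. If $S'\ne S$, the theorem applies to $\Lambda$ and $S'$ in the normaliser of $S'$, a contradiction. So $S'=S$.

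Let $\Lambda\wedge A\sim W$ as in Lemma \ref{vector}. Since $S\subset AC\Lambda$ with $C$ compact, the closure of the orbit $S\cdot W$ in the Grassmannian of $A$ lies in $C\cdot W$. A connected group of real triangular matrices has a fixed point in every non-empty compact invariant subset of a Grassmannian (the real form of Borel's fixed point theorem). So $S$ fixes some $c\cdot W$, and being normal it fixes $W$. If $W\neq0$, the theorem applies in $N_G(W)/W$, and \eqref{lift} gives a contradiction. So $W=0$.

\medskip
In particular $S$ is not abelian, since otherwise $\Lambda$ would be bounded. Fix a minimal admissible $A$, and a minimal admissible subgroup $M/A$ of $S/A$. By Step 1 and Lemma \ref{fibre},
\begin{equation}\label{onto}
(\Lambda\wedge M)A/A\sim M/A .
\end{equation}
So $\Lambda$ is not proper modulo $M$, and by Step 1 the group $M$ is not abelian. By Lie's theorem $S$ has a non-zero weight space in $A$. It is $G$-invariant, as $G$ is connected. Hence $S$ acts on $A$ by positive scalars $\chi(s)$.

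\medskip
\noindent\textit{Step 2: $\chi$ is non-trivial on $M$.}
Otherwise $A$ is central in $M$. In exponential coordinates, $M=V\oplus A$ with product $(v,a)(v',a')=(v+v',a+a'+\frac12\omega(v,v'))$, where $\omega\ne0$ is alternating. We claim that for each compact $C\subset G$ there is $c$ with
\begin{equation}\label{growth}
|a|\le c(1+|v|)^2\qquad\text{for all }(v,a)\in M\cap\Lambda C.
\end{equation}
Enlarging $C$, we may assume that $M\cap\Lambda C$ contains $e$ and projects onto $V$. Let $m,m'$ be two of its points whose $V$-coordinates differ by at most $1$. Then $m^{-1}m'\in C^{-1}\lambda C$, where $\lambda\in\Lambda^2$ has uniformly bounded image in $G/A$. By properness, $m^{-1}m'$ lies in a fixed compact set. So $(v,a)$ is a product of at most $|v|+1$ elements of that set, and \eqref{growth} follows.

Fix $v,v'$ with $\omega(v,v')\neq0$, and a compact symmetric neighbourhood $B_0$ of $e$ in $G$. Given $0<\eps<1$, choose a smaller one $B$ such that $B^4$ acts on $\mf m$ by operators within $\eps$ of the identity. Below, $t$ is large in terms of $\eps$, and the implied constants do not depend on $\eps$ or $t$. By \eqref{onto} and \eqref{growth} there are $y=mb$ and $y'=m'b'$ in $\Lambda^2$ with $b,b'\in B$ and
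\[
m=(tv+O(\eps t),\,O(t^2)),\qquad m'=(tv'+O(\eps t),\,O(t^2)).
\]
We have $yy'y^{-1}y'^{-1}=m''\,bb'b^{-1}b'^{-1}$, where $m''=m\,T_1(m')\,T_2(m)^{-1}T_3(m')^{-1}$ and each $T_j$ is conjugation by an element of $B^4$. Each $T_j$ preserves $A$, so it changes the two coordinates of $m$ and $m'$ by $O(\eps t)$ and $O(\eps t^2)$ respectively. Hence
\[
m''=\bigl(O(\eps t),\ t^2\omega(v,v')+O(\eps t^2)\bigr).
\]
But $m''\in M\cap\Lambda^8B_0^4$, so \eqref{growth} gives $\omega(v,v')=O(\eps)$. For small $\eps$ this is a contradiction.

\medskip
\noindent\textit{Step 3: the final contradiction.}
By minimality of $M/A$, the character $\chi$ identifies $M/A$ with $\bR_{>0}$. In particular $M/A$ is central in $G/A$. The group $G$ acts through $\Ad$ on the affine space $\{X\in\mf m\mid d\chi(X)=1\}$. The subgroup $A$ acts simply transitively by translations, and $m\in M$ has linear part $\chi(m)$.

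By \eqref{onto} there are $y_n=m_nb_n\in\Lambda^2$ with $m_n\in M$, $\chi(m_n)\to\infty$ and $b_n$ bounded. Fix a point $o$ of the affine space and put $p_n=y_n^{-1}o$. For $\gamma\in\Gamma$, the sequence $y_n\gamma y_n^{-1}$ lies in a power of $\Lambda$ and is bounded modulo $A$, so it is bounded. Thus $y_n\gamma p_n-y_np_n$ is bounded, and therefore $\gamma p_n-p_n\to0$. Taking for $\gamma$ a strict contraction $y_j^{-1}$, we see that $p_n$ converges to a point $p$. It follows that all of $\Gamma$ fixes $p$.

The stabiliser $G_p$ maps isomorphically onto $G/A$, and $S\cap G_p$ maps onto $S/A$. By Step 1, $\Lambda$ is relatively dense around the connected group $S\cap G_p$. So $\Lambda$ is not a counterexample. \qed

\section{\textbf{Coarse approximate subgroups in semisimple groups}}

We start with the sum-product input. The first half of its proof is the argument of Edgar and Miller \cite{EM}, and the second half uses Razmyslov's trace identity (see \cite{Ro}). De Saxc\'e \cite{dS} has a related theorem on Borel subgroups. We use twice that a homomorphism of Lie groups with $\sigma$-compact graph is Borel measurable, and hence continuous.

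\begin{lemma}\label{sumprod}
Let $G$ be a connected centre-free simple Lie group, and $\Delta$ a $\sigma$-compact Zariski dense subgroup of positive Hausdorff dimension. Then $\mf g$ is the only non-zero $\Ad\Delta$-invariant additive subgroup of $\mf g$.
\end{lemma}

\begin{proof}
The commutant of $\Ad G$ is $\bK=\bR$ or $\bC$. By Zariski density and Burnside's theorem, the ring $\cR$ generated by $\Ad\Delta$ spans $\mathrm{End}_{\bK}(\mf g)=M_d(\bK)$ over $\bR$. Let $\cO\subset\bK$ be the unital ring generated by the numbers $d\tr(a)$, $a\in\cR$. It is $\sigma$-compact. Put $q=d^2$. If $x_1,\dots,x_q\in\cR$ is a $\bK$-basis, the linear isomorphism $a\mapsto(d\tr(ax_j))_j$ maps $\cR$ into the Cartesian power $\cO^q$. So $\cO^q$ has positive dimension, and some power $\cO^N$ has dimension greater than $2$.

By Marstrand's projection theorem (see \cite{EM} for both fields), the image of $\cO^N$ under some $\bK$-linear form has positive measure. This image is a group, so $t_1\cO+\dots+t_N\cO=\bK$ for some $t_j\in\bK$. Take such an identity with $N$ minimal. If $\sum t_jb_j=0$ with $b_j\in\cO$ and, say, $b_N\neq0$, then $\bK=b_N\bK\subset\sum_{j<N}t_j\cO$, contrary to minimality. So the map $\cO^N\to\bK$ is bijective. Its inverse is additive with $\sigma$-compact graph, hence $\bR$-linear. Therefore $\cO\supset\bR$.

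Consider the Capelli polynomial
\[
c(x;y)=\sum_{\sigma}\mathrm{sgn}(\sigma)\,y_0x_{\sigma(1)}y_1\cdots x_{\sigma(q)}y_q .
\]
Substituting matrix units shows that it does not vanish identically on $M_d(\bK)$. Being multilinear, it does not vanish identically on $\cR$. It is alternating in the $q$ variables $x_j$, and left multiplication by $a$ on $M_d(\bK)$ has trace $d\tr(a)$. Hence
\[
\sum_{j=1}^q c(x_1,\dots,ax_j,\dots,x_q;y)=d\tr(a)\,c(x;y).
\]
So the values of $c$ on $\cR$ additively generate a non-zero $\cO$-module inside $\cR$, and $\cR$ contains a line $\bR r$. A non-zero $\cR$-submodule of $\mf g$ spans $\mf g$, so it is not killed by $r$. It therefore contains a line, and by irreducibility it is $\mf g$.
\end{proof}

\begin{lemma}\label{bg}
Let $G$ be a connected centre-free simple Lie group, and $U=\exp(\bR Y)$ with $Y\neq0$ nilpotent. Then $G$ is a product of finitely many conjugates of $U$. In particular, if $G$ is non-compact, its elements are products of a bounded number of commutators.
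\end{lemma}

\begin{proof}
Write $G=KAK$. The conjugates of $Y$ span $\mf g$, so some finite product of conjugates of $U$ contains a neighbourhood of $e$, and a longer one contains $K$. By the Jacobson--Morozov theorem, $U$ is the image of a unipotent subgroup of $\SL_2(\bR)$. So $U$ consists of commutators, and some finite product of its conjugates contains a non-trivial one-parameter subgroup of $A$. The Weyl conjugates of that subgroup span $A$.
\end{proof}

From now on $\Sigma_k=\overline{\Lambda^k}$. We have $\Sigma_k\Sigma_l\subset\Sigma_{k+l}$, so $\Sigma=\bigcup_k\Sigma_k$ is a $\sigma$-compact group.

\begin{prop}\label{ss}
Let $G=G_1\times\dots\times G_m$ be a product of connected centre-free simple Lie groups. Let $\Lambda$ be a coarse approximate subgroup with $\Gamma$ Zariski dense, whose projection to each $G_i$ is unbounded. Then the factors can be grouped as $G=G_c\times G_d$ so that $G_c\subset\Sigma_k$ for some $k$, and every power of the projection of $\Lambda$ to $G_d$ is uniformly discrete.
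\end{prop}

\begin{proof}
If $e$ is isolated in every $\Sigma_k$, take $G_d=G$. Otherwise we show that some $\Sigma_k$ contains a factor $G_i$. The proposition then follows by induction applied to $G/G_i$, because $\overline{\Lambda^jG_i}\subset\Sigma_{j+k}$.

We give each $\mf g_i$ a Euclidean norm and $\mf g$ the maximum norm. Let $\|g\|_i\ge1$ be the norm of $\Ad g$ on $\mf g_i$, and let $G_I=\prod_{i\in I}G_i$.

\medskip
\noindent\textit{Step 1: a minimal support.}
Let $J$ be minimal such that some $\Sigma_{k_0}\cap G_J$ contains non-trivial elements $u_n\to e$. For large $n$, all $J$-components of $u_n$ are non-trivial. The Lie algebra of $\overline\Gamma$ is an ideal containing $\log u_n$ for large $n$, so $G_J\subset\overline\Gamma$.

We claim that $N=\Sigma\cap G_I$ is trivial for $I\subsetneq J$. For $v\in N$, the commutators $[v,u_n]$ lie in a fixed $\Sigma_k\cap G_I$ and tend to $e$, so they are eventually trivial. Hence, for $i\in I$, the group $\Ad N$ fixes every limit direction of the $i$-th components of $\log u_n$. Its fixed space in $\mf g_i$ is non-zero and $\Gamma$-invariant, so it is $\mf g_i$. The claim follows.

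\medskip
\noindent\textit{Step 2: expansion in bounded steps.}
There are a finite set $F\subset\Gamma$ and $\kappa>0$ such that, for all $X\in\mf g$ and all operators $T_i$ on $\mf g_i$, some $f\in F$ satisfies
\begin{equation}\label{gp}
\|T_i\Ad(f)X_i\|\ge\kappa\|T_i\|\|X_i\|\qquad(1\le i\le m).
\end{equation}
Indeed, for non-zero $T_i,X_i$ the polynomial $g\mapsto\prod_i\|T_i\Ad(g)X_i\|^2$ is not identically zero on $G$, hence not on $\Gamma$. Compactness of the unit spheres gives \eqref{gp}.

In particular, for all $g,g'\in G$ some $f\in F$ has $\|gfg'\|_i\ge\kappa\|g\|_i\|g'\|_i$ for all $i$. Multiply in this way $m$ elements of $\Lambda$, each large in one factor, and use $\Lambda^k\preceq\Lambda$. We obtain a sequence $\lambda_n\in\Lambda$ with $\min_i\|\lambda_n\|_i\to\infty$. Call such a sequence \textit{divergent}.

Choose a compact $C$ with $\Lambda F\Lambda\subset C\Lambda$, and then $a\in\Lambda$ with $\kappa\|a\|_i\ge2\max_{c\in C}\|c\|_i$ for all $i$. Given $\lambda\in\Lambda$ and $X\in\mf g$, apply \eqref{gp} to $\Ad a$ and $\Ad(\lambda)X$, and write $af\lambda=c\lambda'$. We get $\lambda'\in\Lambda$ with
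\begin{equation}\label{ladder}
2\|\Ad(\lambda)X_i\|\le\|\Ad(\lambda')X_i\|\le\rho\|\Ad(\lambda)X_i\|\qquad(1\le i\le m),
\end{equation}
where $\rho$ does not depend on $\lambda$ or $X$.

\medskip
\noindent\textit{Step 3: the group of rescaled limits.}
Put $\cX_k=\{X\in\mf g_J\mid\exp X\in\Sigma_k\}$. Limits below are taken along a fixed non-principal ultrafilter. Given a divergent sequence $(\lambda_n)$, let $D_n$ be the operator that multiplies $\mf g_i$ by $\|\lambda_n\|_i$. Define
\[
\Pi=\lim\Ad(\lambda_n)D_n^{-1},\qquad
\cT_k=\{\lim D_nX_n\mid X_n\in\cX_k,\ (D_nX_n)\text{ bounded}\},\qquad\cT=\bigcup_k\cT_k .
\]
The image of $\Pi$ is $V=\bigoplus V_i$ with $0\ne V_i\subset\mf g_i$. Its elements are nilpotent, being limits of conjugates of elements that tend to $0$. In particular $V_i\ne\mf g_i$.

The sets $\cT_k$ are closed and symmetric, and $\Pi(\cT_k)\subset\cX_{k+2}$. Since $D_n$ commutes with $\Ad G$, the set $\cT$ is $\Ad\Sigma$-invariant. It is an additive group: if $D_nX_n$ and $D_nX'_n$ are bounded, the $i$-th component of $\log(\exp X_n\exp X'_n)-X_n-X'_n$ is $O(\|\lambda_n\|_i^{-2})$.

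For each $n$, start from a non-zero $X\in\cX_{k_0}$ with $\|D_nX\|\le1$. Iterating \eqref{ladder}, we reach $X'\in\Ad(\Lambda)X$ with $1\le\|D_nX'\|\le\rho$. By \eqref{gp}, some $X_n\in\Ad(F)X'$ has $\|\Ad(\lambda_n)X_n\|\ge\kappa$. Thus $\cT\neq0$. Moreover, there are $l$ and $\rho'$, \textit{independent of the divergent sequence}, such that $V$ meets the compact set
\[
Z=\{Y\in\cX_l\mid Y\text{ nilpotent},\ \kappa\le\|Y\|\le\rho'\}.
\]

\medskip
\noindent\textit{Step 4: positive dimension.}
Fix a divergent sequence from now on. For $\gamma\in\Gamma$ write $\gamma\lambda_n=\lambda'_nc_n$, with $\lambda'_n\in\Lambda$ and $c_n$ bounded. Then $(\lambda'_n)$ is divergent, and its limit operator has image $\Ad(\gamma)V$. Hence $Z$ meets $\Ad(g)V$ for all $g\in\Gamma$, and by compactness for all $g\in\overline\Gamma\supset G_J$.

For $i\in J$, let $Z_i$ be the projection of $Z$ to $\mf g_i$ with $0$ removed. For some $i\in J$ the set $Z_i$ meets $\Ad(g)V_i$ for every $g\in G_i$. Otherwise we could choose an exceptional $g_i$ in each factor and contradict the last paragraph. Fix such an $i$.

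Let $\varphi\ne0$ be a linear form on $\mf g_i$ vanishing on $V_i$, and put $\Phi(g,z)=\varphi(\Ad(g^{-1})z)$ for $z\neq0$. For each $z$ this is a non-zero analytic function of $g$. So at every zero of $\Phi$, in a chart, some partial derivative of $\Phi$ in $g$ (possibly of order $0$) vanishes and has non-zero gradient in $g$. By the implicit function theorem, the zero set is covered by countably many smooth graphs, each expressing one coordinate of $g$ through $z$ and the other coordinates. Hence $G_i$ is covered by countably many Lipschitz images of subsets of $\bR^{\dim G_i-1}\times Z_i$, and $Z_i$ has Hausdorff dimension at least $1$. The exponential map is a local diffeomorphism at nilpotent elements. So the projection of $\Sigma$ to $G_i$ has positive dimension.

\medskip
\noindent\textit{Step 5: conclusion.}
The projection $\cT\to\mf g_i$ is injective. Indeed, let $X\neq0$ be in its kernel. By \eqref{gp}, $\Pi\Ad(f)X\neq0$ for some $f\in F$. The exponential of this nilpotent element is a non-trivial element of $\Sigma\cap G_{J\setminus\{i\}}$, contrary to Step 1. By Lemma \ref{sumprod} the projection is also onto. So $\cT$ is the $\sigma$-compact graph of an additive map on $\mf g_i$, and is therefore a linear subspace. Being $\Gamma$-invariant it is an ideal, and so $\cT=\mf g_i$.

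It follows that $\exp V_i\subset\Sigma$. The $\Gamma$-conjugates of $V_i$ span $\mf g_i$, so $G_i\subset\Sigma$. By Baire's theorem, some $\cX_k$ contains a neighbourhood of $0$ in $\mf g_i$. Then $\cT_k=\mf g_i$, and $\exp V_i\subset\Sigma_{k+2}$. Lemma \ref{bg} now shows that $G_i$ lies in some $\Sigma_j$.
\end{proof}

A coarse approximate subgroup whose powers are uniformly discrete is an approximate subgroup, because $\Lambda^2\subset\Lambda C$ implies $\Lambda^2\subset\Lambda(C\cap\Lambda^3)$. So Corollary \ref{simple} follows from the case $m=1$.

\section{\textbf{Coarse approximate subgroups in linear groups}}

To lift Proposition \ref{ss} through the radical we use elements with bounded $\Lambda$-conjugates. This idea appears in \cite{M2}, and for quasihomomorphisms in \cite{FK,DFHM}.

\subsection{\textbf{Proof of Theorem \ref{linear}}}
Let $U$ be the unipotent radical of $G$. Let $S/U$ be the identity component of the maximal $\bR$-split central torus of $G/U$. Then $S$ is closed, normal and split solvable, and $G/S$ maps with compact kernel onto a product of centre-free simple groups. Let $G/Q$ be the product of those simple factors in which the image of $\Lambda$ is unbounded. By Lemma \ref{fibre} and Theorem \ref{solv},
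\[
\Lambda\wedge Q\sim\Lambda\wedge S\sim L_0
\]
for a connected $L_0\subset S$. By Lemma \ref{unique}, $\Gamma$ normalises $L_0$, so $L_0$ is normal in $G$.

Write $G/Q=G_c\times G_d$ as in Proposition \ref{ss}, and let $H$ be the preimage of $G_c$. The first assertion of the theorem holds. By discreteness, $\Lambda^2\cap H$ is one of the sets $\Lambda\wedge H$, so $L_0\preceq\Lambda^2\cap H$.

We pass to $G'=G/L_0$, keep the names $\Lambda,\Gamma,Q,H$ for the images, and form the sets $\Sigma_k$ in $G'$. By \eqref{lift} it suffices to find a closed connected normal subgroup $P\subset H$ of $G'$ with $\Lambda^2\cap H\sim P$. Now $\Lambda$ is proper modulo $Q$. So each $\Sigma_j\cap Q$ is compact, and each $\Sigma_j$ has closed image in $G'/Q$. Fix $k\ge2$ such that $\Delta=\Sigma_k\cap H$ maps onto $G_c$. By Lemma \ref{fibre}, $\Delta\sim\Lambda^2\cap H$.

\medskip
\noindent\textit{Construction of $P$.}
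Let $\cB$ be the algebra of those $T\in\mathrm{End}(\mf g')$ whose conjugates under $\Ad\Lambda$ form a bounded set. It is invariant under $\Gamma$, because $\Lambda\gamma\subset C_\gamma\Lambda$ with $C_\gamma$ compact. So it is invariant under $G'$. Let $\sigma\colon G'\to\GL(\cB)$ be the action by conjugation. Then $\sigma(\Lambda)$ is bounded, and so is $\sigma(\Delta)$. Put
\[
Z=\{g\in Q\mid\Ad g\in\cB\}.
\]
This is a closed normal subgroup. It contains $\Sigma\cap Q$, since the $\Lambda$-conjugates of $\Sigma_j\cap Q$ lie in the compact set $\Sigma_{j+2}\cap Q$. The preimage of $Z$ in $G$ has finite index in a real algebraic group, on which $\sigma$ is algebraic. Hence $\sigma(Z)$ is closed.

The image of $\Sigma\cap H$ in $H/Z$ maps bijectively onto $G_c$. The inverse map has $\sigma$-compact graph, so it is continuous. Thus $M=(\Sigma\cap H)Z=\Delta Z$ is a closed subgroup with $M/Z\cong G_c$. It is normal, because $M/Z$ is connected and normalised by $\Gamma$. The group $\overline{\sigma(M)}/\sigma(Z)$ is compact, and $G_c$ has no non-trivial continuous homomorphism to a compact Lie group. So $\sigma(M)=\sigma(Z)$, and the normal subgroup $E=M\cap\ker\sigma$ maps onto $G_c$.

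Since $\Ad E$ commutes with $\Ad Z$, the group $[E,Z]$ is central in $G'$. In particular $\mf e\cap\mf z$ is nilpotent, and it is the radical of $\mf e$. Let $\mf p$ be a Levi subalgebra of $\mf e$. Then $[\mf p,[\mf p,\mf z]]=0$, so $[\mf p,\mf z]=0$ by complete reducibility. Hence $\mf p$ is the last term of the derived series of $\mf e$, and is an ideal of $\mf g'$. Let $P$ be the corresponding connected normal subgroup. It is a quotient of a connected semisimple subgroup of the linear group $G$, so its centre is finite. Therefore $P\to G_c$ is a finite covering, $P$ is closed, and $M=ZP$.

\medskip
\noindent\textit{Proof that $\Delta\sim P$.}
Let $Z_0=\{e\}\subset Z_1\subset Z_2$ be the first terms of the upper central series of $M/P$. The image of $E$ lies in $Z_2$. The set $\Delta$ is bounded modulo $E$, as $\sigma(\Delta)$ is bounded in the closed group $\sigma(M)$. So the image of $\Delta$ in $M/P$ is bounded modulo $Z_2$.

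By Lemma \ref{bg} there are $r$ and $j$ such that every element of $\Delta$ is a product of $r$ commutators of elements of $\Delta$ and one element of the compact set $\Sigma_j\cap Q$. Commutators of elements that are bounded modulo $Z_{i+1}$ are bounded modulo $Z_i$. Applying this twice, we get $\Delta\preceq P$.

Conversely, let $x\in P$, and choose $y\in\Delta$ with the same image in $G_c$. Write $y=x'c$ with $x'\in P$ and $c$ in a fixed compact set. Then $x'^{-1}x\in P$ has uniformly bounded image in $G_c$, so it is uniformly bounded. Thus $P\preceq\Delta$. We take for $L$ the preimage of $P$ in $G$. \qed

\subsection{\textbf{Proof of Corollary \ref{stable}}}
We may assume that Theorem \ref{linear} applies, and we keep the notation of its proof.

First, $G/L$ has a proper linear representation. The ideal $\mf l_1=\mf l\cap([\mf g,\mf g]+\mf u)$ is the sum of a semisimple subalgebra and $\mf l_0\cap\mf u$, so it is algebraic. Let $G_1$ be the identity component of the corresponding algebraic quotient. The image $V$ of $L$ in $G_1$ is a central vector group, and $G/L\to G_1/V$ is a finite covering. The logarithms of the absolute values of the characters give a homomorphism $\psi\colon G_1\to\bR^s$ which is injective on $V$. The preimage under $\psi$ of a linear complement to $\psi(V)$ is a closed linear group isomorphic to $G_1/V$.

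We now work in $G/L$, where each $\Lambda^j\cap H$ is bounded. Let $B$ be the closure of $\Gamma\cap H$. In a proper linear representation, the matrices with bounded $\Lambda$-conjugates form a linear subspace. It contains $\Gamma\cap H$, and hence $B$. So the $\Lambda$-conjugates of any compact subset of $B$ form a bounded subset of $B$.

Let $O$ be a compact symmetric neighbourhood of $e$ in $B$, and put $\Lambda'=O\Lambda\cup\Lambda O$. Then $\Lambda'\sim\Lambda$, and $\Lambda'^2\subset C\Lambda^2$ for a compact $C\subset B$. The image of $\Lambda$ modulo $H$ is an approximate subgroup, so $\Lambda^2\subset(\Lambda^6\cap H)F\Lambda$ for a finite $F\subset\Lambda^3$. Hence $\Lambda'^2\subset FC'\Lambda$ for a compact $C'\subset B$. Finitely many left translates of $O$ cover $C'$, so $\Lambda'$ is an approximate subgroup. Its preimage in $G$ is as required, because $L\preceq\Lambda$. \qed

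\section{\textbf{Approximate subgroups in connected Lie groups}}\label{sec-class}

We use the standard facts that $K$ is connected and that $K\to G$ is a homotopy equivalence. The maximal compact subgroup of the nilradical $N$ is a central torus of $G$. Dividing by it changes neither $\delta(G)$ nor the properties in Theorem \ref{class}. So we assume that $N$ is simply connected.

The connected normal subgroup $S$ with Lie algebra $\mf s$ is then closed and split solvable. Indeed, it is the identity component of the closed subgroup of $R$ on which all weights of $\Ad$ are positive. A compact connected subgroup of $S$ has trivial adjoint action, so it lies in $N$ and is trivial.

If $G/R$ is not compact, then $G$ maps onto a non-compact centre-free simple group. Its symmetric space has dimension at least $2$, so $\delta(G)\ge2$. If $G/R$ is compact, then $\mf k$ contains a Levi subalgebra, so $\mf s+\mf k\supset[\mf g,\mf g]$.

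We need a familiar form of the Jordan decomposition.

\begin{lemma}\label{jordan}
Let $S'$ be split solvable and $K'$ a compact Lie group. Every $g\in S'\rtimes K'$ can be written as $g=sc=cs$, with $s\in S'$ and $c$ conjugate to an element of $K'$. The element $c$ normalises every connected Lie subgroup that $g$ normalises.
\end{lemma}

\begin{proof}
Let $A$ be the last non-trivial term of the derived series of $S'$. Apply induction to $S'/A$, and lift fixed vectors in the Lie algebra by averaging. After a conjugation we get $g=as_1k$, where $a\in A$, and $s_1\in S'$ commutes with $k\in K'$. The space $A$ is the direct sum of the fixed space of $k$ and of $A'=(k-1)A$. The operator $s_1k-1$ is invertible on $A'$, because $s_1$ has positive eigenvalues. Conjugating by an element of $A'$, we may therefore assume that $k$ fixes $a$. Take $s=as_1$ and $c=k$. Finally, $\Ad c$ is the elliptic part of $\Ad g$, so it is a polynomial in $\Ad g$.
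\end{proof}

\subsection{\textbf{Proof of Theorem \ref{class}: sufficiency}}
Let $\Lambda$ be a coarse approximate subgroup. If $\delta(G)=0$, then $G=SK$ and Theorem \ref{solv} applies.

Let $\delta(G)=1$. Then $G/SK$ is simply connected, which gives a homomorphism $t\colon G\to\bR$ with kernel $SK$. By averaging, choose $X\in\mf r$ fixed by $\Ad K$ with $dt(X)=1$. Then $G=S\rtimes(K\times\bR)$, where $\bR=\exp(\bR X)$.

We use the standard device of untwisting by a torus (see for instance \cite{Co}). Let $D$ be the elliptic part of the derivation $\ad X$ of $\mf s$, and let $T$ be the closure of $\exp(\bR D)$ in $\mathrm{Aut}(S)$. This torus commutes with the action of $K\times\bR$. Put
\[
\widehat G=S\rtimes(K\times\bR\times T),\qquad\widehat S=S\rtimes\{(e,u,e^{-uD})\mid u\in\bR\}.
\]
Then $\widehat S$ is split solvable and $\widehat G=\widehat S\rtimes(K\times T)$. The group $G$ is the kernel of the projection $\phi\colon\widehat G\to T$. We extend $t$ to $\widehat G$ as the projection to $\bR$, so that $\phi(s)=e^{-t(s)D}$ on $\widehat S$.

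By Theorem \ref{solv}, $\Lambda\sim L$ for a connected $L\subset\widehat S$ normalised by $\Lambda$. If $t(L)=0$, then $L\subset G$ and we are done. Otherwise pick $\lambda\in\Lambda$ with $t(\lambda)\neq0$, and write $\lambda=sc$ as in Lemma \ref{jordan}. Choose $x\in L$ with $t(x)=t(s)$, and put $g=xc$. Then $\phi(g)=\phi(\lambda)=e$, so $g\in G$. Also $g$ normalises $L\cap S$, and $t(g)\ne0$. So $H=(L\cap S)\langle g\rangle$ is a closed subgroup of $G$. We have $g^n=x_nc^n$, where $x_n\in L$, $t(x_n)=nt(g)$, and the powers $c^n$ are bounded. Hence
\[
H\sim\{y\in L\mid t(y)\in t(g)\bZ\}\sim L\sim\Lambda. \qquad\qed
\]

\subsection{\textbf{Proof of Theorem \ref{class}: necessity}}
It suffices to find a counterexample in a quotient of $G$, since its preimage is then a counterexample in $G$.

\medskip
\noindent\textit{Case 1: $G/R$ is not compact.}
We may assume that $G$ is non-compact, simple and centre-free. It contains a discrete Zariski dense non-abelian free subgroup $\Gamma_0$, see \cite{Be}. Let $f\colon\Gamma_0\to\bR$ be a homomorphism with dense image, and let $\Lambda=f^{-1}([-1,1])$. This is an unbounded approximate subgroup. It generates a Zariski dense group, as it contains $[\Gamma_0,\Gamma_0]$. It is not relatively dense, since $f$ is unbounded and $\Gamma_0$ is discrete.

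Suppose that $\Lambda\sim H$ for a subgroup $H$. Then $\Lambda\cup H$ is a coarse approximate subgroup, and by Proposition \ref{ss} its square is uniformly discrete. So $H\subset\Lambda F$ and $\Lambda\subset HF$ with $F$ finite. It follows that $H_0=H\cap\Gamma_0$ has finite index in $H$, and that $f$ is bounded on $H_0$. Hence $f(H_0)=0$. Finitely many cosets of $H_0$ cover $\Lambda$, so $f(\Lambda)$ is finite. This is false.

\medskip
\noindent\textit{Case 2: $G/R$ is compact.}
Let $q\in\{1,2\}$ with $q\le\delta(G)$. We construct a counterexample to (1) when $q=1$, and to (2) when $q=2$.

The algebra $\mf r$ acts on $N/[N,N]$, and this action commutes with that of $G$, because $[\mf g,\mf r]\subset\mf n$. Every non-zero weight of $\mf r$ on $\mf g$ is a sum of weights $\alpha$ of this action. So $\mf s$ is the common kernel of the forms $\mathrm{Im}\,\alpha$. For each pair $\{\alpha,\bar\alpha\}$ of non-real weights, let $V_\alpha\subset N/[N,N]$ be the real part of the sum of the two eigenspaces. It has a $G$-invariant complex structure in which $\mf r$ acts by the scalar $\alpha$. Using the complex determinant, define a unitary character of $G$ by
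\[
\theta_\alpha(g)=\det(g|_{V_\alpha})\big/\,\overline{\det(g|_{V_\alpha})}.
\]
We regard $d\theta_\alpha$ as a real linear form. It is a non-zero multiple of $\mathrm{Im}\,\alpha$ on $\mf r$, and it vanishes on a Levi subalgebra. So the forms in the span of the $d\theta_\alpha$ that vanish on $\mf k$ make up the annihilator of $\mf s+\mf k$, which has dimension $\delta(G)$.

We can therefore choose $\alpha_1,\dots,\alpha_{p+q}$ such that the $d\theta_{\alpha_i}$ are independent and their restrictions to $\mf k$ have rank $p$. The map $\theta=(\theta_{\alpha_i})_i$ sends $G$ onto a torus, whose quotient by $\theta(K)$ is $\bR^q/\bZ^q$. The resulting map $G\to\bR^q/\bZ^q$ kills $K$, so it lifts to a surjective homomorphism $\tau\colon G\to\bR^q$. It is trivial on $N$.

Divide $G$ by $[N,N]$ and by the generalised zero weight space in $N/[N,N]$, and let $V$ be the image of $N$. Choose $X\in\mf r$ acting invertibly on $V$. The quotient group acts through $\Ad$ on $X+V$, and $V$ acts simply transitively. So the quotient is $V\rtimes C$, where $C\cong G/N$ is the stabiliser of $X$.

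Let $W=\bigoplus W_i\subset V$, where $W_i$ is a real form of $V_{\alpha_i}$, and let $P$ be the stabiliser of $W$ in $C$. An element of $P$ has real determinant on each $V_{\alpha_i}$, so $\tau(P)\subset\bZ^q$. On the other hand, $P$ contains the image of $\exp Y$ whenever $Y\in\mf r$ has all $\mathrm{Im}\,\alpha_i(Y)\in2\pi\bZ$. Such $Y$ span $\mf r$, so $\tau(P)$ has finite index in $\bZ^q$. Put $f=0$ if $q=1$, and $f(x,y)=x+\sqrt2\,y$ if $q=2$. The set
\[
\Lambda=\{g\in W\rtimes P\mid |f(\tau(g))|\le1\}
\]
is an approximate subgroup, and $\tau(\Lambda)$ is unbounded.

Suppose that $\Lambda\sim H$ for a subgroup $H$, and let $h\in H$. Since $W\preceq H$, we have $hWh^{-1}\preceq H\preceq W\rtimes P$. A subset of $V$ which is $\preceq W\rtimes P$ is $\preceq W$, since only a bounded part of $P$ can contribute. Hence $hWh^{-1}=W$. Thus $H\subset V\rtimes P$ and $\tau(H)\subset\bZ^q$. If $q=1$ and $H$ is connected, then $\tau(H)=0$. If $q=2$, then $f$ is injective and bounded on the group $\tau(H)$, so again $\tau(H)=0$. In both cases this contradicts the unboundedness of $\tau(\Lambda)$. \qed

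\end{document}
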